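# Fate of the log-periodic oscillations of binary mixtures in shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the large-$n$ Ginzburg-Landau model for a binary mixture quenched to zero temperature in a steady shear flow. Numerical solutions of this model oscillate in $\ln t$, whereas its known asymptotic solution does not, and the oscillations have therefore been regarded as transient. We show, without any scaling ansatz, that their fate depends on the dimension.

In $d=2$ the known solution is unstable, with perturbations growing as $t^{0.816\pm 2.206\,i}$. For every shear rate, and every initial amplitude outside an at most discrete set, the oscillations last forever and become periodic in $\ln t$. In each period the maximum of the structure factor jumps between two pairs of peaks and the excess viscosity changes sign.

In $d=3$ the known solution is always reached. The oscillations about it have angular frequency $\sqrt{23}/2$ in $\ln t$ and decay as $(\ln t)^{-593/210}$.

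## I. Introduction

A binary mixture quenched below its critical point separates through the growth of domains [1]. When hydrodynamics is negligible, the process is described by the time-dependent Ginzburg-Landau (TDGL) equation. Its large-$n$ limit is the standard soluble approximation [2]. A shear flow stretches the domains and produces excess stresses [3].

Corberi, Gonnella and Lamura [4,5] integrated the large-$n$ equation with shear numerically. They found lengths growing as $t^{5/4}$ along the flow and as $t^{1/4}$ across it. In both $d=2$ and $d=3$ the observables were modulated by oscillations periodic in $\ln t$, which they traced to a competition between peaks of the structure factor.

Rapapa and Bray [6] obtained an asymptotic solution, including the logarithmic corrections to the growth laws. They assumed that the self-consistent coefficient $a(t)$ behaves as $(\ln t/t)^{1/2}$ and checked that this is consistent. Their solution does not oscillate, and they inferred that the oscillations are slowly decaying transients. Later work adopted this view [7,8]. Ref. [5] asked for an analytic theory of the oscillations (see also [9]), and we know of none. The consistency check of Ref. [6] also leaves open whether that solution is stable and whether a quench reaches it.

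In this paper we answer these questions. We start from the representation of the structure factor by three moments of $a(t)$, due to Ref. [6], but leave the ratios of the moments free. At long times they obey a planar dynamical system without parameters, and the Rapapa-Bray solution is its fixed point. This point is an unstable focus in $d=2$. In $d=3$ it is a center, which corrections of order $1/\ln t$ make attracting. Our way of passing to the limit, in which a normalization becomes a constraint on the maximum of an exponent, is familiar from models of population selection [10].

Sec. II defines the model. In Sec. III we derive the long-time dynamics and analyze it in $d=2$ and $d=3$. Sec. IV discusses the results and what remains open.

## II. The model

At zero temperature, in the flow $\vec v=\gamma y\,\vec e_x$ with $\gamma>0$, the large-$n$ structure factor obeys [5]

$$
\frac{\partial C}{\partial t}-\gamma k_x\frac{\partial C}{\partial k_y}=k^2[a(t)-k^2]\,C,\qquad a=1-S,\qquad S=\int\frac{d\vec k}{(2\pi)^d}\,C(\vec k,t). \tag{1}
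$$

The initial state is disordered, $C(\vec k,0)=\Delta e^{-k^2/q^2}$. The Gaussian factor takes the place of the sharp momentum cut-off $q$ of Ref. [5].

Let $\langle\cdot\rangle$ denote the average over $\vec k$ with weight $C$. The characteristic lengths, the excess viscosity and the normal stress differences are

$$
R_i=\langle k_i^2\rangle^{-1/2},\quad \Delta\eta=-\frac S\gamma\langle k_xk_y\rangle,\quad \Delta N_1=S\langle k_y^2-k_x^2\rangle,\quad \Delta N_2=S\langle k_z^2-k_y^2\rangle. \tag{2}
$$

## III. Steady shear

### A. Analytic solution in the long time limit

**Exact reduction**

Put $\tau=\ln t$, denote $d/d\tau$ by a prime, and define

$$
\alpha=\sqrt t\,a,\qquad L=\ln\frac{(2\pi)^d\gamma\,t^{1+d/4}}{\Delta},\qquad \xi=(u,v,w)=t^{1/4}(\gamma t\,k_x,k_y,k_z),
$$

with $w$ absent in $d=2$. The mode with wavevector $\vec k$ at time $t$ had squared wavenumber $t^{-1/2}P(\sigma)$ at the earlier time $t(1-\sigma)$, where

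$$
P(\sigma)=(v+u\sigma)^2+w^2+(u/\gamma t)^2 . \tag{3}
$$

On quadratic polynomials define

$$
\|P\|^2=\int_0^1P^2d\sigma,\qquad m[P]=\sqrt t\int_0^1a(t-t\sigma)P(\sigma)\,d\sigma-\frac{P(1)}{q^2\sqrt t}.
$$

Integration of Eq. (1) along its characteristics gives

$$
C=\Delta\,e^{m[P]-\|P\|^2},\qquad S=e^{-L}\int d\xi\;e^{m[P]-\|P\|^2}. \tag{4}
$$

The moments $m_j=m[\sigma^j]$ satisfy

$$
m_0'=\alpha-\tfrac12m_0,\qquad m_1'=m_0-\tfrac32m_1,\qquad m_2'=2m_1-\tfrac52m_2, \tag{5}
$$

which we abbreviate as $m'=Am+\alpha e_0$. Eq. (1) also gives

$$
S'/S=\alpha\langle P(0)\rangle-\langle P(0)^2\rangle. \tag{6}
$$

Thus $S$ decreases whenever $a\le0$. It follows that $a$ is bounded, and that once positive it stays positive.

Written for the integrals $\int_0^ta(s)s^jds$, Eqs. (4) and (5) are ordinary differential equations, regular at $t=0$. Their solution is unique, exists at all times and depends analytically on $\Delta$.

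**Bounds**

Fix $\gamma$, $q$ and an upper bound for $\Delta$. Positive constants depending only on these are written $c$.

Let $\mathcal K$ be the cone of polynomials (3) without the last term. It consists of the squares of linear functions in $d=2$, and of all nonnegative quadratics in $d=3$. Define

$$
H(m)=\max\{m[P]:\ P\in\mathcal K,\ \|P\|=1\}. \tag{7}
$$

As long as $a\le0$, Eq. (4) gives $1\le S\le ce^{-L}$. Hence $0<a<1$ after a time $t_0\le c$. Up to $O(t^{-1/2})$, $m$ is then the moment vector of a positive measure on $[0,1]$. Since $H\ge m_0$, this gives $|m|\le c(1+|H|)$.

Let $b\ge2+|m|$. The exponent in Eq. (4) is below $-c|\xi|^4$ outside a ball of radius $c\sqrt b$. Inside the ball its gradient is $O(b^{3/2})$, and its maximum is $H^2/4+O(1+b^2/t^2)$. Therefore

$$
\ln S=\tfrac14H(m)^2-L+O(\ln b+b^2/t^2). \tag{8}
$$

After enlarging $t_0$, the inequality $S<1$ implies $|m|\le c\sqrt L$, and we may take $b=c\sqrt L$.

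A shift of $v$ by $L^{-3/4}$ now changes the weight in the ball by a bounded factor, so $\langle P(0)\rangle\ge cL^{-3/2}$. The exterior of the ball contributes $O(e^{-L})$ to the averages, so $\langle P(0)^2\rangle\le c\sqrt L\,\langle P(0)\rangle$. By Eq. (6), $a$ decreases whenever $\alpha>c\sqrt L$, and then $\alpha'\le\alpha/2$. By the first of Eqs. (5), the mean of $\alpha$ over any unit interval of $\tau$ is at most $c\sqrt L$. These two facts give $\alpha\le c\sqrt L$.

In particular $S\ge1/2$ when $t\ge c_1L$, for a suitable constant $c_1$. We call this range the *late stage*. With $\mu=m/(2\sqrt L)$ and $\beta=\alpha/(2\sqrt L)$, we have there

$$
|\mu|\le c,\qquad 0\le\beta\le c,\qquad H(\mu)=1+O(L^{-1}\ln L). \tag{9}
$$

**Limit dynamics**

The surface $\Sigma=\{H=1\}$ projects radially onto the complement of a convex spherical cap, so it is topologically a plane. We call an *orbit* any locally Lipschitz curve in $\Sigma$ that satisfies $\mu'=A\mu+\beta e_0$ for some function $\beta$. By Eq. (9) and the Arzelà-Ascoli theorem, on late-stage intervals of $\tau$ of any fixed length the true solution is uniformly close to an orbit as $L\to\infty$.

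To find $\beta$, follow a single mode. After an interval $s$ of $\tau$ its polynomial is $P_s(\sigma)=e^{s/2}P(1-e^s(1-\sigma))$, and

$$
\frac{d}{ds}\,\mu(\tau+s)[P_s]=\beta P_s(0),\qquad \frac d{ds}\|P_s\|^2=P_s(0)^2. \tag{10}
$$

Let $\hat P$ be any maximizer in Eq. (7). The ratio $\mu[\hat P_s]/\|\hat P_s\|$ touches $H$ from below at $s=0$. Hence, at almost every time,

$$
H'=\hat P(0)\left[\beta-\tfrac12H\hat P(0)\right]. \tag{11}
$$

On an orbit, therefore, $\beta=\hat P(0)/2$ unless $\hat P(0)=0$.

To deal with the exception, set $h=1-\sqrt5\,\mu_2$. By Eq. (5), $(h,h',h'')$ are affine coordinates for $\mu$. Define

$$
Q(r)=\int_0^1(1+r\sigma)^4d\sigma,\qquad N(r)=r^2+\tfrac52r+\tfrac{15}8,\qquad \psi=\sqrt{5Q}-N.
$$

Direct expansion gives

$$
5Q=N^2+\tfrac58\left(r+\tfrac{19}8\right)=\left(N+\tfrac18\right)^2+1-\tfrac14r^2, \tag{12}
$$

$$
1-\frac{\mu[(1+r\sigma)^2]}{\sqrt Q}=\frac{\frac12h''+G(r)}{\sqrt{5Q}},\qquad G(r)=(r+2)h'+N(r)h+\psi(r). \tag{13}
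$$

By Eq. (12), $\psi$ vanishes at infinity and has a negative minimum, which we call $-\psi_0$.

On $\Sigma$ the expression (13) is nonnegative for all $r$. Thus $h\ge0$, and $h=0$ forces $h'=0$ and $h''\ge2\psi_0$. The zeros of $h$ along an orbit are therefore isolated. Now $\hat P(0)=0$ means $\hat P=\sqrt5\sigma^2$, and so $h=0$. We conclude that every orbit obeys

$$
\mu'=A\mu+\tfrac12\hat P(0)\,e_0 \tag{14}
$$

at almost every time, for every maximizer $\hat P$.

### B. $d=2$

Here $\hat P=(1+r\sigma)^2/\sqrt Q$, where $r=\gamma t\,k_x/k_y$ at the highest peak of $C$. For $h>0$, Eq. (13) turns the condition $H=1$ into an oscillator equation:

$$
\tfrac12h''=-\min_r\left[(r+2)h'+N(r)h+\psi(r)\right]. \tag{15}
$$

Whenever the minimizer is unique, the weight (4) concentrates at $P=\sqrt L\,\hat P$. Then

$$
\left(\frac{\gamma^2t^{5/2}}{R_x^2},\ \frac{t^{1/2}}{R_y^2},\ t^{1/2}\Delta N_1,\ \gamma^2t^{3/2}\Delta\eta\right)=\sqrt L\left[\frac{(r^2,\,1,\,1,\,-r)}{\sqrt{Q(r)}}+o(1)\right]. \tag{16}
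$$

We shall establish the following.

*Fix $\gamma$ and $q$. For all sufficiently small $\Delta$, and for all $\Delta$ outside a set with no accumulation point in $(0,\infty)$, the solution does not approach that of Ref. [6]. The limit set of $\mu(\tau)$ is instead a nonconstant periodic orbit, or an annulus of such orbits. On each of them Eq. (16) holds at almost every time. In every period the highest peak jumps, and it also crosses $k_y=0$, where $\Delta\eta$ changes sign.*

**The orbits define a flow**

For $h>0$ the minimum in Eq. (15) is a finite concave function of $(h,h')$, hence locally Lipschitz. Local existence and uniqueness follow.

Near $h=0$ put $s=1/r$. The expression (13) becomes

$$
h+sh'+\tfrac12s^2(h''-h')+O(s^3). \tag{17}
$$

It has a nondegenerate minimum at $s\simeq-h'/h''$, which defines a smooth local branch $H_-$ of the maximum (7). If $h''>2\psi_0$ at $h=0$, no other branch competes and Eq. (14) is smooth.

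There remains the single point $h=h'=0$, $h''=2\psi_0$, which we call the corner. Near it $H=\max(H_-,H_+)$, where $H_+$ is the maximum over $r$ close to the minimizer $r_0$ of $\psi$. Both branches obey Eq. (11). The value $\hat P_-(0)$ is small, while $\hat P_+(0)$ is bounded away from zero. Consider an orbit through the corner.

- Where $H_-<1$ we have $\beta=\hat P_+(0)/2$, so $H_-'\ge0$. Thus $H_-$ stays equal to 1 after the corner, and the orbit follows the smooth branch.
- Where $H_+<1$ we have $\beta=\hat P_-(0)/2$, so $H_+'<0$. Thus $H_+$ equals 1 before the corner. There the orbit solves Eq. (15) with $r$ restricted near $r_0$, which is a Lipschitz equation.

The same signs show that joining these two pieces gives an orbit. Exactly one orbit therefore passes through each point of $\Sigma$. Since $\hat P(0)$ is bounded, orbits exist for all times. By uniqueness and compactness they form a continuous flow.

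The minimizer is unique at almost every time. Indeed, by Eq. (14) two minimizers would have $Q(r_1)=Q(r_2)$. The quadratic $\mu[(1+r\sigma)^2]$ is tangent to $\sqrt Q$ at both points. Its square, and the difference between $Q$ and its square, would then both be symmetric about $(r_1+r_2)/2$. But Eq. (12) shows that $Q$ has no axis of symmetry.

**Instability of the scaling solution**

A fixed point requires $1-h=\min_r\sqrt{5Q}/N$. By Eq. (12), the finite stationary points of this ratio solve $3r^2+12r+10=0$. The minimum is unique and nondegenerate, and lies at

$$
r_*=-2-\sqrt{2/3}.
$$

There is thus one fixed point $\mu_*$, with $h_*\simeq0.018$. It has constant $\beta$ and is the two-dimensional solution of Ref. [6], whose peak is at this value of $r$.

The minimum in Eq. (15) is stationary in $r$, so we may linearize at fixed $r_*$:

$$
\delta h''-2\sqrt{\tfrac23}\;\delta h'+\left(\tfrac{37}{12}+\sqrt6\right)\delta h=0 .
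$$

Hence $\delta h\sim t^{\,z}$, with

$$
z=\sqrt{\tfrac23}\pm i\sqrt{\tfrac{29}{12}+\sqrt6}\simeq0.816\pm2.206\,i. \tag{18}
$$

A small oscillation grows about tenfold in each turn.

Around $\mu_*$ there are arbitrarily small ellipses that the flow crosses strictly outwards. In unit time the flow carries the exterior of such an ellipse a finite distance away from it. For large $L$ this margin exceeds the difference between the true solution and the flow. We obtain the following *repulsion property*, uniformly for bounded $\Delta$: if $|\mu-\mu_*|\ge\delta$ at one late-stage time with $L\ge L_0(\delta)$, then $\mu$ stays a finite distance from $\mu_*$ forever.

**Periodicity**

We use two theorems of Benaïm and Hirsch.

1. Suppose a precompact curve follows a continuous flow, with an error tending to zero on time intervals of any fixed length. Then its limit set is compact, connected, invariant and internally chain recurrent [11].
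2. For a planar flow with finitely many fixed points, a set with these properties that contains no fixed point is a periodic orbit or an annulus of periodic orbits [12].

Apply them to the curve $\mu/H(\mu)$. By the repulsion property, either $\mu\to\mu_*$, or the limit set consists of nonconstant periodic orbits. Let $\mathcal X$ be the set of $\Delta$ for which $\mu\to\mu_*$. We now show that this case is exceptional.

**Small $\Delta$ is not in $\mathcal X$**

Let $\Delta\to0$ at fixed $x=t/(4L)$, so that $\beta=a\sqrt x\le\sqrt x$. Since $S\le S(0)e^{t/4}$, we have $a\to1$ for $x<1$. At $x=1$, therefore, $\mu\to(1,\frac12,\frac13)$. This point lies on $\Sigma$ and has $h=1-\sqrt5/3\ne h_*$.

For $x>1$, Eq. (8) shows that any limit curve has $H\le1$, and that $\beta=\sqrt x$ wherever $H<1$. The bound $a\le1$ gives

$$
\tfrac12H\hat P(0)\le\sqrt x\;\frac{1+r+r^2/3}{2Q}<\sqrt x ,
$$

where the last step follows from

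$$
15\left(2Q-1-r-\tfrac13r^2\right)=6\left(r^2+\tfrac52r+\tfrac43\right)^2+\tfrac32\left(r+\tfrac53\right)^2+\tfrac16 .
$$

By Eq. (11), $H$ cannot fall below 1. The limit curve is thus the orbit through $(1,\frac12,\frac13)$, which never meets $\mu_*$. For small $\Delta$ the true solution enters the late stage a finite distance from $\mu_*$, and the repulsion property applies.

**$\mathcal X$ has no accumulation point**

By the repulsion property, the convergence $\mu\to\mu_*$ is locally uniform for $\Delta\in\mathcal X$. Hence $\mathcal X$ is closed.

Fix $\Delta_0\in\mathcal X$, mark its solution by the index 0, and let $L$ refer to it. For $\Delta=\Delta_0e^\nu$ put $y=\sqrt L\,(m-m^0)$. Eqs. (4) and (5) give exactly

$$
\frac S{S_0}=e^\nu\left\langle e^{y[P]/\sqrt L}\right\rangle_0,\qquad y'=\left(A+\frac{L'}{2L}\right)y-\sqrt{Lt}\,(S-S_0)\,e_0 .
$$

Let $f=\nu+y[\hat P_*]$. The reference weight concentrates at $P/\sqrt L=\hat P_*$, with Gaussian tails in $P$. So $S/S_0\to e^f$, uniformly for bounded complex $(y,\nu)$. In the variables $f$ and $\bar y=(y_1,y_2)$ the system reads

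$$
f'=-\Lambda\,(f+\mathcal R),\qquad \bar y'=\left[A_*+O(L^{-1})\right]\bar y+\frac{(f-\nu,\;0)}{\hat P_*(0)} . \tag{19}
$$

Here $\Lambda=\hat P_*(0)S_0\sqrt{Lt}\to\infty$, and the matrix $A_*$ has the eigenvalues (18). The remainder $\mathcal R$ is analytic in $(y,\nu)$ and vanishes at the origin. Its Lipschitz constant is small when $(y,\nu)$ is small and $\tau\ge\tau_0$, with $\tau_0$ large.

Integrate the first equation forward from $\tau_0$ and the second backward from infinity. Substituting the second into the first gives a contraction for $f$ in the supremum norm. The solutions that stay small are therefore exactly those with $\bar y(\tau_0)=\Gamma(f(\tau_0),\nu)$, where $\Gamma$ is analytic. Such a solution has $\Delta\in\mathcal X$.

Conversely, let $\Delta\in\mathcal X$ be close to $\Delta_0$. Then $y=o(L)$, both $S$ and $S_0$ tend to 1, and all the weights on the segment from $m^0$ to $m$ concentrate at $\hat P_*$. The mean value theorem, applied to $\ln S$, expresses $\mathcal R$ as a linear form in $(y,\nu)$ with uniformly small coefficients. The resulting linear system gives a contraction in the supremum norm. It also gives one with the weight $e^{-\tau/2}$, because $\mathrm{Re}\,z>1/2$. So $y$ coincides with its bounded solution, which is $O(|f(\tau_0)|+|\nu|)$ and hence small.

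Near each of its points, $\mathcal X$ is thus the zero set of an analytic function of $\Delta$. Its accumulation points form an open and closed subset of $(0,\infty)$. This subset omits small $\Delta$, so it is empty.

**The peak crosses $k_y=0$**

We need some bounds on $\psi$. Eq. (12) gives $\psi\ge1/8$ for $|r|\le2$. For $r\ge2$ it gives $\psi\le 1/8$, and hence

$$
\psi=\frac{5(r+19/8)}{8(2N+\psi)}\ge\frac1{4r}.
$$

For $0<\delta<5/16$, the inequality $\psi\ge-\delta$ is equivalent to $2\delta N+\frac58(r+\frac{19}8)-\delta^2\ge0$. This quadratic is smallest at $r=-\frac54-\frac5{32\delta}$. Its minimum is positive for $\delta=1/15$ and negative for $\delta=1/16$. Hence

$$
\tfrac1{16}<\psi_0<\tfrac1{15},\qquad r_0<-2,\qquad N(r_0)<8 .
$$

Define

$$
M(h)=\min_{r\le-2}(Nh+\psi),\qquad V=\tfrac14h'^2+\int_0^hM,\qquad U=\{h>0,\ V<0\}.
$$

The function $M$ is concave and strictly increasing, with $M(0)=-\psi_0$ and $M\le-\psi_0+8h$. By Eq. (15), $V'=h'\,(M-\min_rG)$. We claim that $V'\ge0$ in $U$, strictly when $h'>0$.

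Write $|h'|=2b\sqrt h$. In $U$, concavity gives $b^2<(\psi_0-M)/2$. Combining this with the bounds on $M$, we get

$$
b^2<\psi_0,\qquad M<\psi_0-2b^2,\qquad M<4h-b^2 .
$$

Since $M<\psi(-2)$, the minimum defining $M$ is attained at some $r<-2$. For $h'>0$ this $r$ gives $G<M$, so $V'>0$.

For $h'\le0$ we must show $G\ge M$ for all $r$. This is immediate for $r\le-2$. For $|r|\le2$, complete the square in $\sqrt h$ and use $(r+2)^2\le\frac{14}5N$:

$$
G\ge\tfrac18-\tfrac{14}5b^2>\psi_0-2b^2 .
$$

For $r\ge2$, in the same way,

$$
G-4h+b^2\ge\psi-b^2\left[\frac{(r+2)^2}{N-4}-1\right]\ge\frac1{4r}-\frac{3b^2}r>0 .
$$

This proves the claim.

An orbit that meets $U$ lies in $U$ at all earlier times, with $V$ monotonic. It cannot be a nonconstant periodic orbit. Two consequences follow.

- At a positive minimum of $h$ we have $h'=0$ and $h''\ge0$. Since $\psi>0$ for $r\ge-2$, this implies $M(h)\le0$, so the point is in $U$. Every nonconstant periodic orbit therefore reaches $h=0$.
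- Just before the corner we have $h'<0$ and $r<-2$, so $V$ increases strictly to zero and the orbit is in $U$. Periodic orbits therefore avoid the corner.

At each zero of $h$, Eq. (17) then shows that $1/r$ passes smoothly from positive to negative values. The peak crosses $k_y=0$, and by Eq. (16) $\Delta\eta$ changes sign. All four amplitudes in Eq. (16) are nonconstant.

**The peak jumps**

Suppose the minimizer could be chosen continuously over a period, counting $r=\infty$ as a point. It always crosses infinity in the same direction, so it would take every real value. At $r=-5/4$, Eq. (12) gives $\partial_r^2\sqrt{5Q}<0.7$. The condition $\partial_r^2G\ge0$ would then require $h>0.65$.

This value is never reached. Put $\zeta=\sqrt h$. Using $\psi\ge-\psi_0$ in Eq. (15) gives

$$
\zeta\left(\zeta'+\tfrac32\zeta\right)'\le\psi_0-\tfrac5{16}\zeta^2,
$$

which is negative for $\zeta\ge1/2$. Moments of a positive measure on $[0,1]$ satisfy $\mu_1\ge\mu_2$, that is $h'\le(1-h)/2$. Hence $\zeta'+\frac32\zeta\le9/8$ at $\zeta=1/2$, and this remains true while $\zeta>1/2$. At its maximum, therefore, $h\le9/16$.

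The position of the highest peak must thus be discontinuous. At the discontinuity two distinct pairs of peaks have the same height to exponential order. This completes the derivation for $d=2$.

### C. $d=3$

We shall establish the following.

*For all $\gamma$, $q$ and $\Delta$, each observable $O$ in Eq. (2) approaches the power law with logarithmic correction, $O_\infty(t)$, that belongs to the solution of Ref. [6]. With $\tau=\ln t$ and $\omega=\sqrt{23}/2$,*

$$
\frac O{O_\infty}=1+\frac{\pi_1(\ln\tau)}\tau+\frac{\pi_2(\ln\tau)}{\tau^2}+\frac{\mathcal A\cos\left[\omega\left(\tau+\frac{104}{105}\ln\tau\right)+\phi\right]+o(1)}{\tau^{593/210}} . \tag{20}
$$

*The polynomials $\pi_1,\pi_2$ and the constants $\mathcal A,\phi$ depend on the observable and on the parameters.*

**The frequency**

Let $p$ be the quadratic polynomial that represents $m$, so that $m[P]=\int_0^1pP\,d\sigma$. Evaluation at $\sigma=0$ is represented by $K=9-36\sigma+30\sigma^2$, with $\|K\|^2=9$. By Eq. (10), Eq. (5) is equivalent to

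$$
p'=\tfrac12p-(1-\sigma)\partial_\sigma p+[\alpha-p(0)]K. \tag{21}
$$

This is the equation of a running polynomial fit, also used in signal processing [13].

Put $Y=m_2$ and

$$
I=Y''+\omega^2Y,\qquad Z=Y''+i\omega Y',\qquad g+i\chi=1+\frac{64Z}{5I}.
$$

Expressing the moments through $Y$ and inverting the matrix $\int_0^1\sigma^{i+j}d\sigma$, one finds

$$
p=\frac{15I}{46}\left[g+(\omega\chi-4g)\sigma+\tfrac18(23+25g-10\omega\chi)\sigma^2\right], \tag{22}
$$

$$
E\equiv\|p\|^2=\tfrac{15}{92}I^2+W,\qquad W=\tfrac{48}{23}|Z|^2 .
$$

Eq. (5) takes the exact form

$$
I'=2\alpha-p(0),\qquad Z'=i\omega Z+I', \tag{23}
$$

from which

$$
E'=p(0)I',\qquad W'=(1-1/g)\,E' . \tag{24}
$$

These relations also hold on orbits, with $(\mu,\beta)$ in place of $(m,\alpha)$. While $p\in\mathcal K$ we have $\hat P=p$, so $I'=0$ by Eq. (14). The orbit is then a circle,

$$
g=1-\epsilon\cos\varphi,\qquad\chi=-\epsilon\sin\varphi,\qquad\varphi'=\omega .
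$$

The frequency does not depend on the amplitude $\epsilon$. The center $\epsilon=0$ is the solution of Ref. [6].

**The admissible circles**

Let $D=(1-\epsilon^2)^{-1/2}$ and $B=\epsilon D$. As in the Kepler problem, introduce an angle $\theta$ by $1/g=D(D+B\cos\theta)$ and $\chi/g=-B\sin\theta$. Write $p=p(0)(1+2r\sigma+\rho\sigma^2)$ and set $\kappa=3/\sqrt{23}$. Eq. (22) gives

$$
8\rho=b_0+23BD\cos\theta+10\omega B\sin\theta,\qquad b_0=25+23D^2, \tag{25}
$$

$$
\begin{aligned}
\tfrac{16}{23}(\rho-r^2)&=(D+B\cos\theta)^2-2\kappa B\sin\theta+\kappa^2\\
&=\frac{[BD+(\lambda+B^2)\cos\theta]^2}{\lambda+B^2}+\frac{(\kappa B-\lambda\sin\theta)^2}{\lambda}.
\end{aligned} \tag{26}
$$

The last equality holds when $9B^4=\lambda^2(32-23\lambda)$. We take the largest root. It decreases from $32/23$ at $B=0$ to the double root $\lambda_c=64/69$ at $B=B_c$, where $B_c^2=\lambda_c\sqrt{32/27}$. In this range $D<1.42$.

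The two squares can vanish together only if $B^2D^2/(\lambda+B^2)^2+\kappa^2B^2/\lambda^2=1$. This is the condition for $\lambda$ to be a double root. Circles with $B<B_c$ therefore lie inside $\mathcal K$. The circle $B=B_c$ touches the boundary at one point, with a nondegenerate double zero of $\rho-r^2$. At that point $\sin\theta>0$, so $g'>0$. By convexity, no larger circle is contained in $\mathcal K$.

**The solution approaches the disc $B\le B_c$**

In $d=3$ the cone $\mathcal K$ is convex, and on $\Sigma$ the maximizer $\hat P$ is the orthogonal projection $\Pi(p)$ onto it. With this substitution, Eq. (14) is a homogeneous Lipschitz equation in $\mathbb R^3$ that conserves $H$. Its divergence is

$$
-\tfrac92+\tfrac12\int_0^1K\;d\Pi(K)\,d\sigma\le0,
$$

because a projection does not increase distances. Equality outside $\mathcal K$ requires $K$ to be tangent to the cone, that is, to vanish at the double root of $\Pi(p)$. This happens only on a set of measure zero.

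Measure a region of $\Sigma$ by the volume of the solid cone joining it to the origin. The flow never increases this area, and strictly decreases it outside $\mathcal K$. A periodic orbit encloses an invariant region, so it lies in $\mathcal K$ and is one of the circles.

Now suppose that an orbit, bounded for all positive and negative times, lies outside the disc. The only fixed point is the center of the disc. By the Poincaré-Bendixson theorem the orbit spirals outwards from the circle $B=B_c$. One turn of the spiral, closed by a transversal segment, bounds a region whose area increases. This is impossible. All limit points of $\mu(\tau)$ therefore lie in the disc.

The approach to the circles also holds for first derivatives. Let $e=\alpha-\langle P(0)^2\rangle/\langle P(0)\rangle$. Eq. (6) and the bounds of Sec. III A give

$$
e'=-\sqrt t\,S\langle P(0)\rangle\,e+O(\tau^c).
$$

Hence $e$ and $S'/S$ are $O(t^{-1/3})$. Since $p(0)>0$ on the disc, concentration of the weight gives $\alpha=p(0)/2+o(\sqrt\tau)$, and so $I'=o(\sqrt\tau)$.

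**The amplitude tends to zero**

Completing the square in Eq. (4) gives

$$
\ln S=\tfrac14E+\Phi-L,\qquad e^\Phi=\int d\xi\;e^{-\|P-p/2\|^2},
$$

and therefore

$$
E'=7-4\Phi'+O(t^{-1/3}). \tag{27}
$$

The last term of Eq. (3) changes $\Phi$ only by $O(\tau/t^2)$. Without it, the measure $d\xi$ is proportional to $J(P)\,dP$ on $\mathcal K$, where

$$
J(p)=p(0)^{-3/2}\left[\rho(\rho-r^2)\right]^{-1/2}.
$$

Away from the boundary of the cone, then, $\Phi=\ln J(p)+\text{const}+O(1/E)$.

Take a sequence of turns, at times tending to infinity, that approach a circle with $0<B\le B_c$. Let each turn begin and end at the point with $g=1$ and $\chi>0$. Eqs. (24) and (27) and an integration by parts give the change of $W$ in one turn:

$$
\delta W=\oint\left[7\left(1-\frac1g\right)+\frac{4\Phi g'}{g^2}\right]d\tau+o(1). \tag{28}
$$

For $B<B_c$ we may replace $\Phi$ by $\ln J$.

For $B=B_c$ the replacement gives an upper bound, as we now check. Near the contact point let $\ell=\min_{\sigma\in\mathbb R}p$, attained at $\sigma_m$. There $J$ has an inverse square root singularity, and smoothing it with a Gaussian gives

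$$
\Phi+\tfrac34\ln E\le c-\tfrac12\ln\left(|\ell|/\sqrt E\right). \tag{29}
$$

By Eq. (21), $(e^{-\tau/2}\ell)'=e^{-\tau/2}[\alpha-p(0)]K(\sigma_m)$. On the limiting circle $K(\sigma_m)$ has a simple zero at the contact point. This zero persists for the true solution, because first derivatives converge. The time during which $|\ell|<\delta\sqrt E$ is therefore $O(\sqrt\delta)$, uniformly along the sequence, and the right side of Eq. (29) is uniformly integrable. Since $g'>0$ near the contact point, the upper bound follows.

It remains to evaluate the integral on a circle. The time average of $1/g$ is $D$. The time average of $g'\ln J/g^2$ is $\omega BD\,\overline{\sin\theta\ln J}$, where the bar is the average over $\theta$. The factor $p(0)$ is even in $\theta$ and does not contribute.

The expression (26) equals $|f_0+f_1e^{i\theta}+f_2e^{2i\theta}|^2$, with

$$
f_{0,2}=\tfrac12\left(\sqrt{\lambda+B^2}\pm\sqrt\lambda\right),\qquad f_1=\frac{BD}{\sqrt{\lambda+B^2}}+\frac{i\kappa B}{\sqrt\lambda}.
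$$

This polynomial in $e^{i\theta}$ has no zeros in the open unit disc: it is constant at $B=0$, and no zero reaches the unit circle before $B_c$. Expanding its logarithm, and treating Eq. (25) in the same way, we obtain

$$
\overline{\sin\theta\,\ln(\rho-r^2)}=-\frac{\mathrm{Im}f_1}{f_0}=-\frac{2\kappa B}{\lambda+\sqrt{\lambda(\lambda+B^2)}},\qquad \overline{\sin\theta\,\ln\rho}=\frac{10\omega B}{b_0+\sqrt{48b_0}} .
$$

Eq. (28) becomes

$$
\frac\omega{2\pi}\limsup\delta W\le B^2D\left[\frac6{\lambda+\sqrt{\lambda(\lambda+B^2)}}-\frac{115}{b_0+\sqrt{48b_0}}-\frac7{D(D+1)}\right].
$$

Using $\lambda\ge64/69$, $b_0\le48D^2$ and $D<1.42$, the right side is at most

$$
\frac{B^2}{1+D}\left(\frac{207}{32}D-\frac{451}{48}\right)<-\frac{B^2}{12}.
$$

At late times $W$ thus decreases in every turn for which $W/\tau$ exceeds a given positive number. The change of $W/\tau$ within a turn tends to zero. Hence $W/\tau\to0$, and since $E\simeq7\tau$ we conclude that $\epsilon\to0$.

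**The damping law**

The polynomial $p$ now stays well inside the cone, where the Laplace expansion of $\Phi$ holds to all orders and can be differentiated. By Eq. (22),

$$
\ln J=-\tfrac32\ln I-\tfrac{13}{24}(g-1)-\tfrac1{12}\omega\chi+\text{const}+O(\epsilon^2).
$$

Up to terms of order $I'/I$ we have $g'=-\omega\chi$ and $\chi'=\omega(g-1)$. Eqs. (24) and (27) then give

$$
I'=\frac{46}{15I}\left[7-\frac{976}{15}\frac{\mathrm{Re}Z}I-\frac{416\,\omega}{15}\frac{\mathrm{Im}Z}I+O\!\left(\frac{|Z|^2+1}{I^2}\right)\right]. \tag{30}
$$

Up to exponentially small terms, the right side has an expansion in powers of $1/I$ with coefficients smooth in $Z/I$.

The equation $Z'=i\omega Z+I'$ can be solved order by order by a non-oscillating series $\bar Z(I)=O(1/I)$. Truncate this series at high order and put $X=Z-\bar Z$. Eq. (30) gives $46/(15I^2)\simeq1/(14\tau)$, so

$$
X'=i\omega X-\frac{488\,\mathrm{Re}X+208\,\omega\,\mathrm{Im}X}{105\,\tau}+o\!\left(\frac{|X|}\tau\right)+O(\tau^{-5}).
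$$

The term proportional to the conjugate $X^*$ is nonresonant. A substitution $X\to X+O(1/\tau)X^*$ removes it and leaves

$$
X'=\left[i\omega+\frac{-244+104\,i\omega}{105\,\tau}+o(1/\tau)\right]X+O(\tau^{-5}).
$$

It follows first that $|X|\le\tau^{-244/105+o(1)}$. Then $Z/I=O(1/\tau)$ and $I^2=\frac{644}{15}\tau+O(\ln\tau)$. The error $o(1/\tau)$ improves to $O(\tau^{-2}\ln\tau)$, which is integrable. Hence, for some complex constant $X_0$,

$$
X=[X_0+o(1)]\;\tau^{-244/105}\exp\left[i\omega\left(\tau+\tfrac{104}{105}\ln\tau\right)\right].
$$

Integrating Eq. (30) gives $I/\sqrt\tau$ as a series in $1/\tau$ and $\ln\tau$. The oscillating part of $I$ is smaller than $X$ by a factor $1/\tau$. The observables are Laplace integrals centered at $P=p/2$, so they have expansions in $1/I^2$ with coefficients smooth in $Z/I$. Their relative modulation is linear in $X/I$. Since $\frac{244}{105}+\frac12=\frac{593}{210}$, this proves Eq. (20).

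## IV. Summary and discussion

We have derived the long-time behavior of the sheared large-$n$ model starting from the quench itself. In $d=2$ the solution of Rapapa and Bray is self-consistent but unstable, and the quench reaches it for at most a discrete set of initial amplitudes. The oscillations are asymptotic, as first conjectured in Ref. [4], and they involve the exchange of peaks described in Refs. [4,5]. In $d=3$ the oscillations are transient, as argued in Ref. [6]. They decay only as a power of $\ln t$, and successive maxima are asymptotically separated by a factor $e^{4\pi/\sqrt{23}}\simeq13.7$ in time.

The difference between the two dimensions has a simple origin. In Eq. (15) the coefficient of friction is $2(r+2)$, where $r=\gamma t\,k_xk_y/k^2$ at the peak is proportional to minus the shear stress. A large enough stress makes the friction negative, and in $d=2$ the scaling solution has $r\simeq-2.82$. In $d=3$ the peak can also move along $k_z$. It settles at exactly $r=-2$, where the friction vanishes at leading order.

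Some points remain open. In $d=2$ we have not proved that the periodic orbit is unique, computed its period, or decided whether the exceptional set of $\Delta$ is empty. In $d=3$ we have not computed the amplitude $\mathcal A$ or excluded that it vanishes for particular parameters. Thermal noise and oscillating shear have not been considered.

The expansion parameter is $1/L\sim1/\ln t$, so the asymptotic regime is approached slowly. In the two-dimensional scaling solution, $\ln C$ differs by less than $0.04L$ between the two ends of a ridge [6]. We therefore expect the jump to be rounded at the times reached in Refs. [4,5], and the change of sign of $\Delta\eta$ may not be visible there. Our results concern $n=\infty$ only. They do not decide whether the oscillations seen in simulations of the scalar model [8] persist.
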